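\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\du}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Desingularization of vortex rings by a contraction on a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Valeriola and Van Schaftingen on steady vortex rings in \(\R^3\) that shrink to a circular filament with prescribed circulation and speed. The problem
\[
 -\dive \Bigl(\frac{\nabla \Psi}{r}\Bigr) = \frac{r}{\delta^2} f(\Psi)
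\]
is solved for small \(\delta > 0\) by one contraction argument on a fixed disc, after prescribing \(\Psi\) and \(\nabla \Psi\) at the centre of the core. The speed of the ring and the shape of its core are read off from the fixed point.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}

A steady flow of an ideal fluid consists of a velocity \(\mathbf{v}\) and a pressure \(P\) that satisfy the Euler equations
\[
 \dive \mathbf{v} = 0, \qquad \curl \mathbf{v} \times \mathbf{v} = -\nabla \Bigl(P + \frac{\abs{\mathbf{v}}^2}{2}\Bigr).
\]
In cylindrical coordinates \((r, \theta, z)\), a stream function \(\Psi\) on the half-plane \(\R^2_+ = \{(r, z) : r > 0\}\) defines a divergence-free axisymmetric field by
\begin{equation}
\label{eqVelocity}
 \mathbf{v} = \frac{1}{r}\bigl(-\partial_z \Psi\, \mathbf{e}_r + \partial_r \Psi\, \mathbf{e}_z\bigr),
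 \qquad \text{and then} \qquad
 \curl \mathbf{v} = -\dive\Bigl(\frac{\nabla \Psi}{r}\Bigr) \mathbf{e}_\theta .
\end{equation}
Suppose that
\begin{equation}
\label{eqSemilinear}
 -\dive\Bigl(\frac{\nabla \Psi}{r}\Bigr) = \frac{r}{\delta^2} f(\Psi),
\end{equation}
and let \(F(s) = \int_0^s f\). Then \(\curl \mathbf{v} \times \mathbf{v} = \delta^{-2} \nabla F(\Psi)\), so that \(\mathbf{v}\) is a steady flow with pressure
\begin{equation}
\label{eqPressure}
 P = -\frac{F(\Psi)}{\delta^2} - \frac{\abs{\mathbf{v}}^2}{2}.
\end{equation}

According to Helmholtz and Kelvin, a vortex ring of radius \(r_*\), circulation \(\kappa\) and small thickness \(\varepsilon\) should travel at the speed \(\frac{\kappa}{4\pi r_*} \log \frac{1}{\varepsilon} + O(1)\) \cite[art.~163]{La}. Such rings have been obtained in three ways.

Fraenkel \cite{Fr70, Fr72} perturbed a planar circular vortex, with a general distribution of vorticity, by solving an integral equation for the shape of the streamlines. Later perturbative constructions rely on a Lyapunov--Schmidt reduction; see \cite{CQYZZ} for vortex patches and \cite{MS} for vortex sheets.

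Friedman and Turkington \cite{FT} maximized an energy over vorticities. Cao and Zhan \cite{CZ} carried this out for a large class of nondecreasing functions \(f\), and Abe and Woo \cite{AW} have recently derived the speed from a scale-invariant principle of this kind.

Finally, variational problems for the stream function go back to Fraenkel and Berger \cite{FB}. De Valeriola and Van Schaftingen \cite{DV} constructed least energy solutions for \(f(s) = s_+^p\) by weighted Sobolev inequalities and concentration-compactness, and they controlled the core by energy and capacity estimates.

\subsection{Vortex rings for the Euler equation}

If \(A \subset \R^3\) is axisymmetric, its cross-section \(\sigma(A)\) is the diameter of its trace on a meridian half-plane. We write \(C_a\) for the circle \(\{r = a,\ z = 0\}\), and \(\dist_{C_a}(A)\) for the supremum of the distances from the points of \(A\) to \(C_a\). By Stokes' theorem, the circulation of a ring with vorticity \(\omega\, \mathbf{e}_\theta\) is \(\int_{\R^2_+} \omega \du r \du z\).

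We give a new proof of the main theorem of \cite{DV}.

\begin{theorem}
\label{theoremRing}
Let \(W > 0\), \(\kappa > 0\) and \(r_* = \frac{\kappa}{4 \pi W}\). There are constants \(0 < c < C\) and, for every \(\varepsilon \in (0, 1)\), a steady axisymmetric flow \((\mathbf{v}_\varepsilon, P_\varepsilon) \in C^1(\R^3)\) whose core \(\supp \curl \mathbf{v}_\varepsilon\) is a solid torus with \(C^1\) boundary, such that
\begin{gather*}
 \mathbf{v}_\varepsilon \to -W \log \tfrac{1}{\varepsilon}\, \mathbf{e}_z \quad \text{at infinity},\\
 \dist_{C_{r_*}}(\supp \curl \mathbf{v}_\varepsilon) \leqslant C \varepsilon,
 \qquad
 c \varepsilon \leqslant \sigma(\supp \curl \mathbf{v}_\varepsilon) \leqslant C \varepsilon,
\end{gather*}
and whose circulation \(\kappa_\varepsilon\) tends to \(\kappa\) as \(\varepsilon \to 0\).
\end{theorem}

This is \cite[theorem~1]{DV}, with in addition the regularity of the boundary of the core and a rate for its distance to \(C_{r_*}\). That statement does not mention the equation from which the flows come. The same construction also solves this equation, with the same parameters as in \cite{DV}.

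\begin{theorem}
\label{theoremEquation}
Let \(W\), \(\kappa\) and \(r_*\) be as above, let \(p > 1\) and let \(q = \frac{W}{2}(r^2 + 3 r_*^2)\). For every small \(\varepsilon > 0\), the problem
\[
\left\{
\begin{aligned}
 -\dive\Bigl(\frac{\nabla \Psi}{r}\Bigr) &= \frac{r}{\varepsilon^2} \Psi_+^p & & \text{in \(\R^2_+\)},\\
 \Psi / q &\to -\log \tfrac{1}{\varepsilon} & & \text{at the axis and at infinity},
\end{aligned}
\right.
\]
has a solution, and the associated flows have the properties listed in theorem~\ref{theoremRing}, the bound on \(\dist_{C_{r_*}}\) being replaced by its convergence to \(0\).
\end{theorem}

The idea of perturbing a planar vortex in the Biot--Savart law, with the speed as an unknown, is Fraenkel's \cite{Fr70}. Three choices make the present argument short.
\begin{enumerate}
\item The unknown is the stream function, in the space \(C^1\) on a fixed disc. No free boundary has to be parametrized and no weighted norm is needed.
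\item The speed and the flux constant are eliminated by imposing \(\Psi = 1\) and \(\nabla \Psi = 0\) at the centre of the core. The linearized operator is then invertible, without any monotonicity, growth or nondegeneracy assumption on \(f\), and no reduced equation remains to be solved.
\item The divergent part of the Biot--Savart kernel is a multiple of \(\sqrt{r} \log \frac{1}{\delta}\), and \(\sqrt{r} = \frac{3 + r^2}{4} + O((r - 1)^2)\). Since \(\frac{3 + r^2}{4}\) is the stream function of a uniform flow, this part drops out of the equation. The same expansion gives the speed, without an energy estimate or a Pohozaev identity.
\end{enumerate}
The tools that we quote are the regularity of Newtonian potentials, the strong maximum principle, the Fredholm alternative and the contraction principle. We do not treat the variants in \cite{DV} for domains with boundary and for shallow water, and we do not claim that our solutions have least energy.

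Section~\ref{sectionConstruction} solves the fixed point equation. Section~\ref{sectionAsymptotics} determines the speed and the core of the resulting rings of radius \(1\), and section~\ref{sectionVortices} deduces both theorems by scaling.

\section{Construction of solutions}
\label{sectionConstruction}

We fix any \(f \in C^1(\R)\) such that \(f = 0\) on \((-\infty, 0]\) and \(f > 0\) on \((0, \infty)\), for instance \(f(s) = s_+^p\) with \(p > 1\). In this section and the next one, the constants depend only on \(f\).

\subsection{Preliminaries}

The Newtonian potential of a bounded compactly supported function is \(C^1\), can be differentiated once under the integral sign, and solves Poisson's equation in the sense of distributions. It is \(C^2\) if the function is \(C^1\) \cite[lemmas~4.1 and~4.2]{GT}.

Given a bounded function \(\omega\) with compact support in \(\R^2_+\), let \(\mathbf{A} = \frac{1}{4\pi \abs{\cdot}} * (\omega\, \mathbf{e}_\theta)\) in \(\R^3\). This field is bounded, and it tends to \(0\) at infinity together with its gradient. Integrating first with respect to the angle gives \(\mathbf{A} = \psi\, \mathbf{e}_\theta / r\), where, with \(\xi = (r, z)\) and \(\xi' = (r', z')\),
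\begin{equation}
\label{eqBiotSavart}
 \psi(\xi) = \frac{1}{2\pi} \int_{\R^2_+} \sqrt{r r'}\, J\Bigl(\frac{\abs{\xi - \xi'}}{\sqrt{r r'}}\Bigr) \omega(\xi') \du \xi',
 \qquad
 J(t) = \int_0^\pi \frac{\cos \theta \du \theta}{\sqrt{t^2 + 4 \sin^2 (\theta/2)}}.
\end{equation}
In particular \(\dive \mathbf{A} = 0\). If \(\omega \in C^1_c(\R^2_+)\), then \(\mathbf{A} \in C^2(\R^3)\) and \(\curl \curl \mathbf{A} = \omega\, \mathbf{e}_\theta\), that is, \(-\dive(\nabla \psi / r) = \omega\).

\begin{lemma}
\label{lemmaKernel}
The function \(\ell(t) = J(t) + \log t\) has a bounded derivative on \((0, \infty)\). In particular it has a limit \(\ell(0)\) at \(0\).
\end{lemma}

The splitting used in the proof is a known one; see \cite[lemma~2.2]{CZ}.

\begin{proof}
Set \(s = 2 \sin \frac{\theta}{2}\), so that \(\mathrm{d}s = \cos \frac{\theta}{2} \du \theta\). Since \(\int_0^2 (t^2 + s^2)^{-1/2} \du s = \log (2 + \sqrt{4 + t^2}) - \log t\), we have
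\[
 \ell(t) = \log\bigl(2 + \sqrt{4 + t^2}\bigr) - \int_0^\pi \frac{\cos \frac{\theta}{2} - \cos \theta}{\sqrt{t^2 + s^2}} \du \theta .
\]
The first term has a bounded derivative. So does the second, because \(0 \leqslant \cos \frac{\theta}{2} - \cos \theta \leqslant 1 - \cos \theta = s^2/2\) and \(\abs{\partial_t (t^2 + s^2)^{-1/2}} \leqslant s^{-2}\).
\end{proof}

\subsection{The planar problem}

Since \(f\) is nonnegative and Lipschitz on \((-\infty, 1]\), Picard iteration solves the Volterra equation
\[
 U(\rho) = 1 - \int_0^\rho s \log \frac{\rho}{s}\, f(U(s)) \du s
\]
on \([0, \infty)\). Viewed as a function of \(\rho = \abs{x}\), \(U\) satisfies \(-\Delta U = f(U)\) in \(\R^2\) and \(U(0) = 1\). The function \(g = -U'\) is given by \(\rho g(\rho) = \int_0^\rho s f(U(s)) \du s\), which is positive and nondecreasing for \(\rho > 0\). Hence \(U\) decreases to \(-\infty\) and has exactly one zero \(R\). Setting \(\gamma = \int_{\R^2} f(U) > 0\), we have
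\begin{equation}
\label{eqg}
 g(\rho) = \frac{\gamma}{2 \pi \rho} \quad \text{for \(\rho \geqslant R\)},
 \qquad
 \lim_{\rho \to 0} \frac{g(\rho)}{\rho} = \lim_{\rho \to 0} g'(\rho) = \frac{f(1)}{2} > 0 .
\end{equation}

Let \(D \subset \R^2\) be the closed disc of radius \(2R\) centred at \(0\). Let \(X \subset C^1(D)\) and \(Y \subset C(D)\) be the subspaces of functions that are even in \(x_2\). For \(\delta \geqslant 0\), define bounded operators \(N : Y \to X\) and \(Q_\delta : X \to X\) by
\[
 N h(x) = \frac{1}{2\pi} \int_D \log \frac{1}{\abs{x - y}}\, h(y) \du y,
 \qquad
 Q_\delta w = w - w(0) - \partial_1 w(0) \Bigl(x_1 + \frac{\delta}{2} x_1^2\Bigr),
\]
and set \(S_0 = Q_0 N\). The function \(U - N f(U)\) is radial and harmonic, hence constant, so that
\begin{equation}
\label{eqPlanar}
 U = 1 + S_0 f(U).
\end{equation}

\begin{lemma}
\label{lemmaInvertible}
The operator \(L : X \to X\) defined by \(L \varphi = \varphi - S_0 (f'(U) \varphi)\) is invertible.
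\end{lemma}

Comparing Fourier modes with \(U'\) is a classical device; for the nondegeneracy of \(U\) when \(f(s) = s_+^p\), see \cite{DY}. Here the two lowest modes are removed by the conditions at the origin.

\begin{proof}
The embedding \(X \subset Y\) is compact, so by the Fredholm alternative it suffices to prove that \(L\) is injective. Let \(\varphi = S_0(f'(U) \varphi)\). The right-hand side is a logarithmic potential plus an affine function, and \(f'(U) = 0\) for \(\rho \geqslant R\). Thus \(\varphi\) extends to a function in \(C^1(\R^2)\) that is even in \(x_2\), grows at most linearly, and satisfies
\[
 -\Delta \varphi = f'(U) \varphi, \qquad \varphi(0) = 0, \qquad \nabla \varphi(0) = 0 .
\]
For \(m \geqslant 0\), the coefficient \(\varphi_m(\rho) = \int_0^{2\pi} \varphi(\rho \cos \vartheta, \rho \sin \vartheta) \cos m \vartheta \du \vartheta\) belongs to \(C^1([0, \infty))\) and satisfies \(\varphi_m(0) = \varphi_m'(0) = 0\). It solves on \((0, \infty)\), weakly and therefore classically,
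\begin{equation}
\label{eqMode}
 (\rho \varphi_m')' = \frac{m^2}{\rho} \varphi_m - \rho f'(U) \varphi_m .
\end{equation}
By evenness, it is enough to show that every \(\varphi_m\) vanishes.

If \(m = 0\), integrating \eqref{eqMode} gives \(\abs{\varphi_0'(\rho)} \leqslant C \int_0^\rho \abs{\varphi_0}\), and \(\varphi_0 = 0\) by Gronwall's lemma.

Let now \(m \geqslant 1\). Differentiating the equation \(g' + g/\rho = f(U)\) shows that \(g\) solves \eqref{eqMode} with \(m = 1\). The quotient \(w = \varphi_m / g\) therefore satisfies
\begin{equation}
\label{eqQuotient}
 (\rho g^2 w')' = (m^2 - 1) \frac{g^2}{\rho} w .
\end{equation}
By \eqref{eqg}, both \(w\) and \(\rho g^2 w' = \rho (g \varphi_m' - g' \varphi_m)\) tend to \(0\) as \(\rho \to 0\). If \(m = 1\), this gives \(w = 0\). If \(m \geqslant 2\), then for \(\rho > R\) the function \(\varphi_m\) is a combination of \(\rho^{m}\) and \(\rho^{-m}\), and the growth of \(\varphi\) excludes \(\rho^m\). So \(w = O(\rho^{1 - m})\) also tends to \(0\) at infinity. By \eqref{eqQuotient}, \(w\) has neither a positive maximum nor a negative minimum, and thus \(w = 0\).
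\end{proof}

\subsection{Existence for small cross-sections}

Let \(0 < \delta < \min(\frac{1}{2}, \frac{1}{4R})\). We parametrize the disc \(D_\delta = (1, 0) + \delta D \subset \R^2_+\) by \(D\), and for \(x, y \in D\) we write
\[
 r = 1 + \delta x_1, \qquad r' = 1 + \delta y_1, \qquad t = \frac{\delta \abs{x - y}}{\sqrt{r r'}} .
\]
To \(h \in Y\) we associate the vorticity \(\omega\) that equals \(\delta^{-2} r' h(y)\) at the point \((1, 0) + \delta y \in D_\delta\) and vanishes outside \(D_\delta\). By \eqref{eqBiotSavart}, its stream function takes at \((1, 0) + \delta x\) the value
\[
 G_\delta h(x) = \frac{1}{2\pi} \int_D r^{1/2} (r')^{3/2} J(t)\, h(y) \du y .
\]

\begin{lemma}
\label{lemmaExpansion}
For every \(h \in Y\),
\[
 G_\delta h = N h + \Lambda_\delta(h) \frac{3 + r^2}{4} + E_\delta h,
 \qquad \text{where} \quad
 \Lambda_\delta(h) = \frac{\log \frac{1}{\delta} + \ell(0)}{2\pi} \int_D (r')^{3/2} h(y) \du y,
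\]
and where the operator \(E_\delta : Y \to X\) satisfies \(\norm{E_\delta} \leqslant C \delta\) and is norm-continuous in \(\delta\).
\end{lemma}

\begin{proof}
Since \(J(t) = \log \frac{1}{\delta} + \log \frac{1}{\abs{x - y}} + \frac{1}{2} \log (r r') + \ell(t)\), the kernel of \(2 \pi E_\delta\) is
\begin{multline*}
 \bigl(r^{1/2} (r')^{3/2} - 1\bigr) \log \frac{1}{\abs{x - y}}
 + r^{1/2} (r')^{3/2} \Bigl(\frac{\log (r r')}{2} + \ell(t) - \ell(0)\Bigr)\\
 + (r')^{3/2} \Bigl(\sqrt{r} - \frac{3 + r^2}{4}\Bigr) \Bigl(\log \frac{1}{\delta} + \ell(0)\Bigr).
\end{multline*}
We bound each term together with its gradient in \(x\). The first is \(O(\delta / \abs{x - y})\). The second is \(O(\delta)\) by lemma~\ref{lemmaKernel}, because \(t + \abs{\nabla_x t} \leqslant C \delta\). The third is \(O(\delta^2 \log \frac{1}{\delta})\), because \(\sqrt{r} - \frac{3 + r^2}{4}\) has a double zero at \(r = 1\).

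The kernel and its gradient are thus bounded by \(C \delta / \abs{x - y}\), and they are continuous in \((\delta, x, y)\) for \(x \ne y\). The region \(\abs{x - y} < \eta\) contributes \(O(\eta)\) to their integrals in \(y\), uniformly in \(x\) and \(\delta\). As for the Newtonian potential, we may therefore differentiate under the integral sign, and we obtain both the bound and the continuity in \(\delta\). Evenness in \(x_2\) is preserved by symmetry.
\end{proof}

Since \(x_1 + \frac{\delta}{2} x_1^2 = \frac{r^2 - 1}{2 \delta}\), the operator \(Q_\delta\) annihilates the functions \(1\) and \(r^2\). It thus removes the divergent term in lemma~\ref{lemmaExpansion}:
\begin{equation}
\label{eqS}
 S_\delta := Q_\delta G_\delta = Q_\delta (N + E_\delta),
 \qquad
 \norm{S_\delta - S_0}_{Y \to X} \leqslant C \delta .
\end{equation}

\begin{proposition}
\label{propositionExistence}
There exist \(\delta_0 > 0\) and a continuous map \(\delta \in (0, \delta_0) \mapsto u_\delta \in X\) such that
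\[
 u_\delta = 1 + S_\delta f(u_\delta) \qquad \text{and} \qquad \norm{u_\delta - U}_{C^1(D)} \leqslant C \delta .
\]
\end{proposition}

\begin{proof}
The map \(u \mapsto f(u)\) is \(C^1\) from \(X\) to \(Y\). By lemma~\ref{lemmaInvertible}, we can define \(T_\delta : X \to X\) by
\[
 T_\delta(u) = u - L^{-1}\bigl(u - 1 - S_\delta f(u)\bigr).
\]
Its derivative is \(T_\delta'(u) \varphi = L^{-1}\bigl(S_\delta (f'(u) \varphi) - S_0 (f'(U) \varphi)\bigr)\). By \eqref{eqS}, there is a closed ball centred at \(U\) on which \(\norm{T_\delta'(u)} \leqslant \frac{1}{2}\) for all small \(\delta\). By \eqref{eqPlanar} and \eqref{eqS},
\[
 T_\delta(U) - U = L^{-1} (S_\delta - S_0) f(U) = O(\delta).
\]
For small \(\delta\), the map \(T_\delta\) is thus a contraction of this ball into itself. Its fixed point satisfies \(\norm{u_\delta - U} \leqslant 2 \norm{T_\delta(U) - U}\), and it is continuous in \(\delta\) because \(S_\delta\) is.
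\end{proof}

\section{Asymptotics of solutions}
\label{sectionAsymptotics}

Let \(\omega_\delta\) be the vorticity associated to \(h = f(u_\delta)\), and let \(\mathbf{A}_\delta = \psi_\delta\, \mathbf{e}_\theta / r\) be its potential. We take as the speed of the ring the velocity that it induces at its centre, and we set
\[
 V_\delta = \partial_r \psi_\delta(1, 0),
 \qquad
 \mu_\delta = \psi_\delta(1, 0) - \frac{V_\delta}{2} - 1,
 \qquad
 \Psi_\delta = \psi_\delta - \frac{V_\delta}{2} r^2 - \mu_\delta .
\]
Since \(\psi_\delta((1, 0) + \delta x) = G_\delta f(u_\delta)(x)\), the numbers \(V_\delta\) and \(\mu_\delta\) are continuous in \(\delta\), and by the definition of \(Q_\delta\),
\begin{equation}
\label{eqInside}
 \Psi_\delta\bigl((1, 0) + \delta x\bigr) = 1 + Q_\delta G_\delta f(u_\delta)(x) = u_\delta(x) \qquad \text{for \(x \in D\)}.
\end{equation}

\subsection{Circulation, speed and flux}

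\begin{proposition}
\label{propositionSpeed}
As \(\delta \to 0\),
\[
 \gamma_\delta := \int_{\R^2_+} \omega_\delta = \gamma + O(\delta),
 \qquad
 V_\delta = \frac{\gamma}{4\pi} \log \frac{1}{\delta} + O(1),
 \qquad
 \mu_\delta = \frac{3 \gamma}{8\pi} \log \frac{1}{\delta} + O(1).
\]
\end{proposition}

\begin{proof}
We have \(f(u_\delta) = f(U) + O(\delta)\) uniformly on \(D\). This gives the first estimate, and also \(\Lambda := \Lambda_\delta(f(u_\delta)) = \frac{\gamma}{2\pi} \log \frac{1}{\delta} + O(1)\). By lemma~\ref{lemmaExpansion},
\[
 G_\delta f(u_\delta) = N f(U) + \Lambda \frac{3 + r^2}{4} + O(\delta) \qquad \text{in \(C^1(D)\)}.
\]
The radial function \(N f(U)\) has zero gradient at \(0\), and \(\partial_r = \delta^{-1} \partial_1\). Hence \(V_\delta = \frac{\Lambda}{2} + O(1)\) and \(\psi_\delta(1, 0) = \Lambda + O(1)\), and therefore \(\mu_\delta = \frac{3\Lambda}{4} + O(1)\).
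\end{proof}

\subsection{The vortex core}

\begin{proposition}
\label{propositionCore}
If \(\delta_0\) is small enough, the following holds for every \(\delta \in (0, \delta_0)\). The numbers \(V_\delta\) and \(\mu_\delta\) are positive, \(\omega_\delta \in C^1_c(\R^2_+)\), and \(\Psi_\delta\) solves \eqref{eqSemilinear} in the whole of \(\R^2_+\). Moreover, there is a \(2\pi\)-periodic \(C^1\) function \(R_\delta : \R \to (\frac{R}{2}, 2R)\) such that
\[
 \supp \omega_\delta = \bigl\{(1 + \delta \rho \cos \vartheta,\ \delta \rho \sin \vartheta) : \vartheta \in \R,\ 0 \leqslant \rho \leqslant R_\delta(\vartheta)\bigr\}.
\]
\end{proposition}

A similar use of the maximum principle to pass from a bounded region to the half-plane is made in \cite{CZ}.

\begin{proof}
The positivity of \(V_\delta\) and \(\mu_\delta\) follows from proposition~\ref{propositionSpeed}.

We have \(U > 0\) for \(\rho \leqslant \frac{R}{2}\), \(U < 0\) for \(\rho = 2R\), and \(\partial_\rho U < 0\) for \(\frac{R}{2} \leqslant \rho \leqslant 2R\). By proposition~\ref{propositionExistence}, \(u_\delta\) satisfies the same inequalities for small \(\delta\). It therefore has exactly one zero \(R_\delta(\vartheta)\) on each ray of \(D\), and \(R_\delta\) is \(C^1\) by the implicit function theorem. This describes \(\supp \omega_\delta\) and shows that \(\omega_\delta \in C^1_c(\R^2_+)\).

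Consequently \(-\dive (\nabla \Psi_\delta / r) = \omega_\delta\) in \(\R^2_+\). By \eqref{eqInside}, this is \eqref{eqSemilinear} in \(D_\delta\). It remains to prove that \(\Psi_\delta < 0\) outside \(D_\delta\). At any point where \(\Psi_\delta \geqslant 0\),
\[
 \abs{\mathbf{A}_\delta} \geqslant \frac{V_\delta}{2} r + \frac{\mu_\delta}{r} \geqslant \sqrt{2 V_\delta \mu_\delta}.
\]
Since \(\mathbf{A}_\delta\) is bounded and tends to \(0\) at infinity, \(\{\Psi_\delta \geqslant 0\}\) is a compact subset of \(\R^2_+\). Suppose that it meets the connected open set \(\R^2_+ \setminus D_\delta\). As \(\Psi_\delta < 0\) on \(\partial D_\delta\), the restriction of \(\Psi_\delta\) to that open set attains a nonnegative maximum. But \(\dive(\nabla \Psi_\delta / r) = 0\) there. By the strong maximum principle \cite[theorem~3.5]{GT}, this restriction is a nonnegative constant, which contradicts the sign of \(\Psi_\delta\) on \(\partial D_\delta\).
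\end{proof}

\section{Construction and asymptotics of vortices}
\label{sectionVortices}

Let \(\delta_0\) be as in proposition~\ref{propositionCore} and let \(\delta \in (0, \delta_0)\). The field associated to \(\Psi_\delta\) by \eqref{eqVelocity} is
\[
 \mathbf{v}^\delta = \curl \mathbf{A}_\delta - V_\delta \mathbf{e}_z \in C^1(\R^3).
\]
Since \(F(\Psi_\delta)\) vanishes near the axis, the pressure \(P^\delta\) given by \eqref{eqPressure} is also in \(C^1(\R^3)\). The Euler equations hold off the axis by \eqref{eqSemilinear}, and on the axis by continuity.

For \(\alpha, \beta > 0\), the pair
\begin{equation}
\label{eqScaling}
 \mathbf{v} = \alpha\, \mathbf{v}^\delta(\cdot / \beta), \qquad P = \alpha^2 P^\delta(\cdot / \beta)
\end{equation}
is again a steady axisymmetric flow. Its velocity at infinity is \(-\alpha V_\delta \mathbf{e}_z\) and its circulation is \(\alpha \beta \gamma_\delta\). By proposition~\ref{propositionCore}, its core is a solid torus with \(C^1\) boundary, and
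\begin{equation}
\label{eqSize}
 \dist_{C_\beta}(\supp \curl \mathbf{v}) \leqslant 2 R \beta \delta,
 \qquad
 R \beta \delta \leqslant \sigma(\supp \curl \mathbf{v}) \leqslant 4 R \beta \delta .
\end{equation}

\begin{proof}[Proof of theorem~\ref{theoremRing}]
For \(\varepsilon \in (0, 1)\), let \((\mathbf{v}_\varepsilon, P_\varepsilon)\) be the flow \eqref{eqScaling} with
\[
 \delta = \delta_0 \varepsilon, \qquad \beta = r_*, \qquad \alpha = \frac{W \log \frac{1}{\varepsilon}}{V_\delta}.
\]
The velocity at infinity is the required one, and \eqref{eqSize} gives the bounds on the core. By proposition~\ref{propositionSpeed}, \(\alpha \to 4 \pi W / \gamma\) as \(\varepsilon \to 0\). Hence \(\kappa_\varepsilon = \alpha r_* \gamma_\delta \to 4 \pi W r_* = \kappa\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremEquation}]
Take \(f(s) = s_+^p\). The flow \eqref{eqScaling} has the stream function \(\Psi = \alpha \beta^2 \Psi_\delta(\cdot / \beta)\), which satisfies
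\[
 -\dive\Bigl(\frac{\nabla \Psi}{r}\Bigr) = \frac{r\, \Psi_+^p}{\bigl(\delta \alpha^{(p - 1)/2} \beta^{p + 1}\bigr)^2}.
\]
Given \(\varepsilon\) and \(\delta\), choose \(\alpha = W \log \frac{1}{\varepsilon} / V_\delta\) and \(\beta = r_* (3 V_\delta / (2 \mu_\delta))^{1/2}\). Then
\[
 \Psi = \alpha \beta^2 \psi_\delta(\cdot / \beta) - q \log \tfrac{1}{\varepsilon}.
\]
This gives the boundary conditions, because \(\psi_\delta / r\) is bounded and tends to \(0\) at infinity, while \(q \geqslant \frac{3}{2} W r_*^2\) and \(q \geqslant W r_* r\).

It remains to choose \(\delta\). Let \(M = (4 \pi W / \gamma)^{(p - 1)/2} r_*^{p + 1}\) and \(I_\varepsilon = [\frac{\varepsilon}{2M}, \frac{2 \varepsilon}{M}]\). By proposition~\ref{propositionSpeed}, \(\alpha \to 4 \pi W / \gamma\) and \(\beta \to r_*\) as \(\varepsilon \to 0\), uniformly for \(\delta \in I_\varepsilon\). For small \(\varepsilon\), the continuous function \(\delta \mapsto \delta \alpha^{(p - 1)/2} \beta^{p + 1}\) is therefore smaller than \(\varepsilon\) at the left end of \(I_\varepsilon\) and larger than \(\varepsilon\) at the right end. It equals \(\varepsilon\) at some \(\delta \in I_\varepsilon\), and for this \(\delta\) the function \(\Psi\) solves the problem. The circulation \(\alpha \beta \gamma_\delta\) tends to \(\kappa\), and the properties of the core follow from \eqref{eqSize}.
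\end{proof}

\end{document}
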